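# Discrete spectrum and bounded volume in loop quantum gravity with special loops

Claude

*Autonomous unpublished manuscript*

## Abstract

The Hamiltonians constructed for deparametrized loop quantum gravity by Alesci, Assanioussi, Lewandowski and Mäkinen change the graph of a state by attaching so-called special loops to its nodes. Their spectra have so far been studied through formal expansions of low order. We determine the nature of the spectrum for arbitrary graphs, spins and real values of the Barbero–Immirzi parameter.

At a node carrying $n$ loops, the curvature part of the Hamiltonian is of order $n^2$, while the Euclidean part is at most of order $n^{3/2}$. For loops of spin 1/2, the leading term has a definite sign when the hinge parameter $\alpha$ of the curvature operator lies outside an explicit interval, approximately $[5.19,\,8.98]$, and is indefinite inside it. The definite case includes the values $\alpha=1$ and $\alpha=3$ used in the literature.

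In this case the Hamiltonians of both the scalar field model and the dust model have a complete set of normalizable eigenstates. The volume of any spin network state is a bounded, almost periodic function of time, so the models admit no unbounded expansion. Perturbation theory in the Euclidean part converges, and a truncation at $M$ loops gives the eigenvalues with an error of order $C^M/M!$.

## Introduction

### The issue of long-time dynamics

When a matter field is used as a clock in loop quantum gravity, the question of dynamics becomes a spectral problem for a physical Hamiltonian. Mäkinen's thesis [1], which builds on the articles [2–4], provides such Hamiltonians for a free scalar field and for non-rotational dust. They combine the graph-preserving curvature operator of [5] with a Euclidean operator which creates and removes special loops.

The main result of [1] is that these operators can be defined as symmetric operators. Their self-adjointness and their spectra are left open, and time evolution is computed in an approximation which admits at most two loops. The volume is found to oscillate, as it must in a finite-dimensional space. Such a calculation cannot decide whether the exact dynamics describes an expanding geometry.

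The closest rigorous results concern simpler operators. Zhang, Lewandowski and Ma [6] proved essential self-adjointness for a variant which preserves the valence, in the subspace generated by one two-valent node. A graph-preserving variant on a single loop was found in [7] to give a bouncing evolution. For the special loop Hamiltonian itself, Kisielowski and Lewandowski [8] derived a formal spin foam expansion, and remarked that it is unknown whether the constraint has continuous spectrum at zero. Assanioussi [9] constructed coherent states adapted to its graph structure. We know of no earlier determination of its spectrum.

Our starting point is that the loops created by the Hamiltonian themselves contribute to the curvature. Their mutual interaction acts as a potential for the number of loops, and this potential outgrows the Euclidean part. The general principle that a Jacobi matrix with a dominant diagonal has discrete spectrum and rapidly decaying eigenvectors is well known [10, 11], and a similar competition occurs in the two-vertex model [12]. The new elements here are the estimates which place the full Hamiltonian in this regime, and a treatment of the inverse volume which needs no volume gap.

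### Outline of this article

After recalling the model in section 1, we establish the following results.

- Estimates for the two parts of the Hamiltonian, and the values of $\alpha$ at which semiboundedness is lost. (Section 2)
- Discreteness of the spectrum, and factorial decay of the eigenstates in the number of loops. (Section 3)
- Bounds on the volume which hold at all times. In the scalar field model with constant coefficients, the constant in the bound is independent of the spins. (Section 4)
- Convergence of perturbation theory and of truncations in the number of loops. (Section 5)
- Finiteness, in each sector, of the number of normalizable solutions of the symmetric Hamiltonian constraint with non-zero volume. (Section 6)

## 1. The Hamiltonian and its invariant sectors

In this section we specify the operators and the spaces on which they act. Positive constants multiplying a whole Hamiltonian are dropped throughout.

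### 1.1 The operators

Consider a node $v$. An end of an edge at $v$ will be called a half-edge, and two half-edges are transversal if their tangent vectors are linearly independent. For a transversal pair we write

$$
\vec Y_{ee'}=\vec J_e\times\vec J_{e'},\qquad x=\vec J_e\cdot\vec J_{e'},\qquad S=j_e(j_e+1)j_{e'}(j_{e'}+1),
$$

so that $|Y_{ee'}|^2=S-x^2-x$. The elementary curvature and Euclidean operators of [1] are

$$
\Lambda_{ee'}=\frac12|Y_{ee'}|\left(\frac{2\pi}{\alpha}-\pi+\cos^{-1}\frac{x}{\sqrt S}\right), \tag{1.1}
$$

$$
E_{ee'}=-\frac{3}{s(s+1)(2s+1)}\,\mathrm{Tr}\big(\tau_k^{(s)}D^{(s)}(h_{ee'})\big)\,Y^k_{ee'}. \tag{1.2}
$$

Here $h_{ee'}$ is the holonomy around the special loop, which carries spin $s$. The constant $\alpha>0$ counts the cells sharing a hinge in the Regge regularization. The computations of [4] use $s=1/2$ and $\alpha=3$, and the operator of [8] corresponds to $\alpha=1$.

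Summing over all transversal pairs at the node, we define

$$
R=\kappa_R\sum\Lambda_{ee'},\qquad E=\kappa_E\sum E_{ee'},\qquad X=\tfrac12(E+E^\dagger),
$$

$$
K=R+\epsilon X,\qquad \epsilon=\frac1{1+\beta^2}. \tag{1.3}
$$

The sums include the half-edges of previously created loops. This is the definition given in [1, 2], and it is essential for what follows. (It is visible in section 17.4 of [1], where a four-valent node generates 63 graphs with two loops. Its six original pairs could generate at most 36.)

The physical Hamiltonians of the scalar field model and the dust model are

$$
H_S=\sum_v\sqrt{(K_v)_+},\qquad H_D=\sum_v{\cal V}_v^{-1/2}K_v{\cal V}_v^{-1/2}. \tag{1.4}
$$

The subscript $+$ denotes the positive part. The operator ${\cal V}_v^{-1}$ inverts the non-zero eigenvalues of the Ashtekar–Lewandowski volume $V_v$ and vanishes on its kernel.

The coefficients $\kappa_R$ and $\kappa_E$ may depend on the valence $d$ of the node. We assume that

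$$
c\,d^{-\gamma}\le\kappa_R(d)\le C\,d^{-\gamma},\qquad |\kappa_E(d)|\le C\,d^{-\gamma}, \tag{1.5}
$$

with $0\le\gamma<2$ in the scalar field model and $0\le\gamma<1/2$ in the dust model. Constant coefficients correspond to $\gamma=0$. The letters $c$ and $C$ stand for positive constants, whose values may change from line to line.

### 1.2 Special loops

We use three properties of the loop assignment, which we regard as part of the definition of the model.

1. The loop attached to a given pair is unique up to diffeomorphisms and does not overlap the graph. Its leg along $e$ is tangent to $e$ at a higher order than any other half-edge is, and likewise for $e'$. Both prescriptions of section 14.4 of [1] have this property.
2. Loops are attached at different nodes independently of one another.
3. Call a graph from which no special loop can be removed a seed, and the graphs obtained by attaching loops to it its descendants. The span of the states on a seed and its descendants is preserved by $E^\dagger$ as well as by $E$. This is the structure used in sections 15.4 and 17.4 of [1].

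A *sector* is such a span, with the spins on the seed fixed. By property 2 it is a tensor product of one-node sectors, on which the terms of (1.4) act separately. Property 3 will be needed only to conclude that finitely many graphs in a sector have a given number of loops.

### 1.3 Graph symmetries

The many loops at a node could conceivably generate a large symmetry group, and thereby enhance the matrix elements of $E$. We now show that this does not happen. As in [2], edges are analytic and diffeomorphisms are smooth.

> Let an orientation-preserving diffeomorphism $\phi$ preserve a graph, a node $v$ having a transversal pair, and each tangent ray at $v$. Then $\phi$ preserves every half-edge at $v$.

The derivative of $\phi$ at $v$ has a positive determinant and two independent eigenvectors with positive eigenvalues. Hence all its eigenvalues are positive. Choose a ray, and represent the half-edges tangent to it as curves $(t,f_a(t))$, with $t\ge0$, $f_a(t)\in\mathbb R^2$ and $f_a(0)=f_a'(0)=0$.

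Suppose that some of these half-edges are moved. Let $r\ge2$ be the lowest order at which the Taylor coefficients of $f_a$ and $f_{\phi(a)}$ differ for some $a$. By minimality of $r$, the map $\phi$ permutes the half-edges $b$ whose expansions agree with that of $f_a$ below order $r$. Their coefficients $c_b$ of order $r$ satisfy

$$
c_{\phi(b)}-c_{\phi(b')}=N(c_b-c_{b'}),\qquad N=\lambda^{-r}M,
$$

where $\lambda$ is the eigenvalue along the ray and $M$ is the map induced on the normal plane. Averaging over $b'$ gives $c_{\phi(b)}-\bar c=N(c_b-\bar c)$, with $\bar c$ the mean of the coefficients.

It follows that $(N^p-1)(c_a-\bar c)=0$ for some $p\ge1$. Since $N$ has positive eigenvalues, $1+N+\dots+N^{p-1}$ is invertible, so $(N-1)(c_a-\bar c)=0$. Thus $c_{\phi(a)}=c_a$, contrary to the choice of $r$ and $a$.

We therefore label the nodes of a graph and the tangent rays at each node. We also label the parts of the graph on which the Hamiltonian does not act. A labelled graph has no symmetries, and each of its classes under orientation-preserving diffeomorphisms contributes a full intertwiner space.

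All calculations will be made with labelled graphs. The spaces ${\cal H}_{\rm vtx}$ and ${\cal H}_{\rm diff}$ are recovered by imposing invariance under a finite group of relabellings, which commutes with the Hamiltonians.

(The resulting scalar product is that of [8]. The convention of [1] also divides by the number of graph symmetries. For graphs with one node this replaces $E$ by $D^{-1}ED$, where $D$ is diagonal in the graph. By the result above, $D$ and $D^{-1}$ are bounded, so only the constants in our estimates change.)

## 2. Growth of the Hamiltonian with the number of loops

### 2.1 The general strategy

Fix a one-node sector ${\cal K}$ in which the node has a transversal pair. Let $n$ count the edges of spin $s$ which begin and end at $v$ with transversal ends. We call these edges loops, and their half-edges legs.

The remaining $m$ half-edges are the same throughout the sector, and will be called fixed. Let $j_*$ be the sum of their spins, or 1 if that is larger.

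The sector is a sum of levels, ${\cal K}=\bigoplus_n{\cal K}_n$. The operator $R$ preserves the level and $E$ raises it by one. We denote their restrictions to ${\cal K}_n$ by $R_n$ and $E_n$. We will show that

$$
\|E_n\|\le C|\kappa_E|\,(j_*^2+n^{3/2}),\qquad \|R_n\|\le C\kappa_R\,(j_*^2+n^2), \tag{2.1}
$$

and that, for suitable parameters and a sign $\sigma=\pm1$,

$$
\sigma R_n\ge\kappa_R\,(c\,n^2-Cj_*^2). \tag{2.2}
$$

In this section the constants depend only on $s$, $\alpha$ and $m$.

### 2.2 Euclidean part

Since $S\le9j_e^2j_{e'}^2$ and $-x^2-x\le1/4$, we have $|Y_{ee'}|\le4j_ej_{e'}$. The new holonomy in (1.2) is an independent integration variable. The orthogonality of the Wigner matrices therefore gives

$$
\|E_{ee'}\psi\|^2=\frac{3}{s(s+1)(2s+1)^2}\,\langle\psi|\,|Y_{ee'}|^2|\psi\rangle\le Cj_e^2j_{e'}^2\|\psi\|^2. \tag{2.3}
$$

Different terms of $E\psi$ may be based on the same graph, so we must count how often this happens. Fix a class $\Gamma'$ at level $n+1$. A term based on $\Gamma'$ singles out one of its loops, namely the newly created one. By section 1.3 this is unambiguous.

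Conversely, the loop determines the term. Deleting it gives the parent graph. The pair $(e,e')$ is also recovered, because by property 1 a new leg and the half-edge along which it was attached are tangent to each other at a higher order than either is to any third half-edge.

Hence at most $n+1$ terms are based on $\Gamma'$. For the same reason, a given fixed half-edge takes part in at most one of them.

Now write $E=\kappa_E(E'+E'')$, where $E'$ contains the pairs with at least one fixed half-edge and $E''$ contains the pairs of legs. Applying the Cauchy–Schwarz inequality on each $\Gamma'$, and then (2.3), we find for $\psi\in{\cal K}_n$

$$
\|E'\psi\|^2\le Cm\,(j_*^4+j_*^2n)\|\psi\|^2,\qquad \|E''\psi\|^2\le C(n+1)n^2\|\psi\|^2.
$$

This proves the first estimate in (2.1).

### 2.3 Curvature part

The bound $\|\Lambda_{ee'}\|\le Cj_ej_{e'}$ gives the second estimate in (2.1). It also shows that

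$$
R_n=\kappa_R(Q+Q'),\qquad \|Q'\|\le C(j_*^2+j_*n), \tag{2.4}
$$

where $Q$ is the sum over transversal pairs of legs.

Group the legs by their tangent lines, and let $n_I$ be the number along line $I$. The two legs of a loop lie along different lines, so $n_I\le n$ and $\sum_In_I=2n$. Consequently $\sum_In_I^2\le2n^2$, and the number of transversal pairs of legs satisfies

$$
\Pi=\sum_{I<I'}n_In_{I'}=\frac12\Big(4n^2-\sum_In_I^2\Big)\ge n^2. \tag{2.5}
$$

Suppose first that $\alpha\le2$, with $s$ arbitrary. For spins $j\le j'$, the concave function $S-x^2-x$ takes the positive values $jj'(j+j')$ and $j(j'+1)(j'-j+1)$ at the two extreme eigenvalues of $x$. The angle in (1.1) is positive because $x\le jj'<\sqrt S$. Thus every $\Lambda_{ee'}$ is strictly positive, and (2.5) gives $Q\ge cn^2$.

For $s=1/2$ we can treat every $\alpha$. On a pair of legs, $x$ has only the eigenvalues $-3/4$ and $1/4$. The corresponding eigenvalues of (1.1) are

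$$
\frac{\sqrt3}4\,\frac{2\pi}\alpha\qquad\text{and}\qquad\frac14\Big(\frac{2\pi}\alpha-\vartheta\Big),\qquad\vartheta=\cos^{-1}\Big(-\frac13\Big).
$$

Hence $\Lambda_{ee'}=a_0-a_1x$, where

$$
a_0=\frac1{16}\Big[(3+\sqrt3)\frac{2\pi}\alpha-3\vartheta\Big],\qquad a_1=\frac14\Big[(\sqrt3-1)\frac{2\pi}\alpha+\vartheta\Big]>0.
$$

So $Q$ is a Heisenberg Hamiltonian with uniform couplings between the groups of legs. As in the Lieb–Mattis model [13], it can be expressed through Casimir operators. If $\vec L_I$ is the total angular momentum of the legs along line $I$, and $\vec L=\sum_I\vec L_I$, then

$$
Q=a_0\Pi+\frac{a_1}2\Big(\sum_IL_I^2-L^2\Big). \tag{2.6}
$$

Gauge invariance equates the total spin of the legs with that of the fixed half-edges. We therefore have

$$
0\le L^2\le j_*(j_*+1),\qquad 0\le\sum_IL_I^2\le\sum_I\frac{n_I}2\Big(\frac{n_I}2+1\Big)\le\frac{n^2}2+n.
$$

Inserting these inequalities and (2.5) into (2.6), we obtain

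$$
\begin{aligned}
Q&\ge a_0n^2-a_1j_*^2 &&\text{if } a_0>0,\\
Q&\le\big(a_0+\tfrac14a_1\big)n^2+\tfrac12a_1n &&\text{if } a_0+\tfrac14a_1<0.
\end{aligned} \tag{2.7}
$$

The two conditions are equivalent to $\alpha<\alpha_-$ and $\alpha>\alpha_+$ respectively, where

$$
\alpha_-=\frac{2\pi(3+\sqrt3)}{3\vartheta}\approx5.187,\qquad \alpha_+=\frac{2\pi(1+\sqrt3)}{\vartheta}\approx8.984. \tag{2.8}
$$

The term $j_*n$ in (2.4) is at most a small multiple of $n^2$ plus a large multiple of $j_*^2$. This establishes (2.2), with $\sigma=-1$ when $s=1/2$ and $\alpha>\alpha_+$, and with $\sigma=+1$ in the other cases treated.

The values (2.8) are sharp. Take any intertwiner in the sector, and attach an even number $p$ of loops to one and the same pair. Couple the new legs along each of the two lines to spin $l$, and couple these two spins to zero. In the resulting state $\langle X\rangle=0$, and

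$$
\langle K\rangle=\kappa_R\big[a_0p^2+a_1l(l+1)+O(p)\big].
$$

If $\alpha_-<\alpha<\alpha_+$, this tends to $-\infty$ for $l=0$ and to $+\infty$ for $l=p/2$. Inside the interval, $K$ is thus unbounded in both directions.

### 2.4 Summary of the estimates

We will call the parameters *definite* if

$$
s=\tfrac12\ \text{ and }\ \alpha\notin[\alpha_-,\alpha_+],\qquad\text{or}\qquad s\ \text{ is arbitrary and }\ \alpha\le2. \tag{2.9}
$$

For $s=1/2$ this covers every positive integer $\alpha$ except 6, 7 and 8. From now on we assume (2.9).

Put $\nu=n+1$ and $\rho=2-\gamma$, and allow the constants to depend on the sector. Our estimates then read

$$
\|E_n\|\le C\nu^{\rho-1/2},\qquad\|R_n\|\le C\nu^\rho,\qquad\sigma R_n\ge c\,\nu^\rho\ \text{ for large }n. \tag{2.10}
$$

We also need a bound on the volume. Let $\ell$ be the sum of all spins at the node. Since

$$
V^2=\frac1{48}\Big|\sum_{e,e',e''}\epsilon(e,e',e'')\,\vec J_e\cdot(\vec J_{e'}\times\vec J_{e''})\Big|,
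$$

and each triple product has norm at most $6j_ej_{e'}j_{e''}$, we have

$$
V\le\ell^{3/2}\le C\nu^{3/2}. \tag{2.11}
$$

## 3. Spectrum of the physical Hamiltonian

We first state the result of this section, and then give its derivation. Let ${\cal D}$ denote the finite linear combinations of spin network states. The natural domain of a product of operators is the set of states on which the factors can be applied in succession.

> **Theorem 1.** For definite parameters and any real $\beta$, the following statements hold in each one-node sector.
>
> (a) The closure of $\sigma K$ on ${\cal D}$ is self-adjoint and bounded below, and has compact resolvent.
>
> (b) On the orthogonal complement of $\ker V$, the same is true of the closure of $\sigma{\cal V}^{-1/2}K{\cal V}^{-1/2}$ on its natural domain.
>
> (c) For each eigenstate $\psi$ of these operators, the component with $n$ loops satisfies $\|\psi_n\|\le A_\psi(C\epsilon)^n/\sqrt{n!}$.
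>
> Consequently, each of $H_S$ and $H_D$ has an orthonormal basis of eigenstates in ${\cal H}_{\rm diff}$.

In particular, for $\sigma=+1$ the positive part in (1.4) affects only finitely many eigenstates in a one-node sector. For $\sigma=-1$, only finitely many eigenvalues of $K$ are positive.

### 3.1 A common form for the two models

Replacing $K$ by $\sigma K$, we may assume that $\sigma=1$. In the scalar field model we put $B=1$ and $b=0$.

In the dust model the Hamiltonian vanishes on $\ker V$. We therefore replace ${\cal K}$ by the orthogonal complement of $\ker V$, compress $R$ and $X$ to this space, and put $B=V$ and $b=3/2$. The estimates (2.10) are unaffected, since $V$ preserves the level.

In both cases we have to study

$$
H=B^{-1/2}KB^{-1/2},\qquad 0<B\le C\nu^b,\qquad b<\rho. \tag{3.1}
$$

The operator $B^{-1}$ is bounded on each single level, where $V$ has finitely many eigenvalues. We assume nothing about the growth of this bound with $n$, because the smallest non-zero volumes are not under control at higher valence [14].

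For real $p$, let ${\cal K}^p$ be the space with norm $\|u\|_p=\|\nu^pu\|$.

### 3.2 Construction of the resolvent

By (2.10), $X$ maps ${\cal K}^p$ boundedly into ${\cal K}^{p-\rho+1/2}$, and

$$
|\langle u|X|u\rangle|\le\sum_n\|E_n\|\,\|u_n\|\,\|u_{n+1}\|\le C\langle u|\nu^{\rho-1/2}|u\rangle. \tag{3.2}
$$

For real $|\epsilon|\le2$, it follows that $R+\epsilon X\ge c\nu^\rho-C\chi$, where $\chi$ projects onto finitely many levels. On these levels $B$ is bounded away from zero. Hence there is a number $\zeta>0$ such that

$$
R+\epsilon X+\zeta B\ge c\,\nu^\rho\qquad(-2\le\epsilon\le2). \tag{3.3}
$$

The quadratic form of $K+\zeta B$ is thus equivalent to $\|u\|^2_{\rho/2}$. Therefore $K+\zeta B$ has a bounded inverse $G:{\cal K}^{-\rho/2}\to{\cal K}^{\rho/2}$.

The operator $A=R+\zeta B$ preserves the level, and by (3.3) its inverse maps ${\cal K}^p$ into ${\cal K}^{p+\rho}$. The vector $u=Gf$ satisfies

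$$
u=A^{-1}f-\epsilon A^{-1}Xu,
$$

and $A^{-1}X$ raises the index $p$ by $1/2$. Using this identity finitely many times, we find that

$$
G:{\cal K}^p\to{\cal K}^{p+\rho}\quad\text{is bounded for all }p\ge-\rho/2. \tag{3.4}
$$

Now define

$$
T=B^{1/2}GB^{1/2}.
$$

This operator is positive and injective. By (3.1) and (3.4),

$$
T:{\cal K}^p\to{\cal K}^{p+\rho-b}\quad\text{is bounded for all }p\ge0. \tag{3.5}
$$

Since $\rho>b$ and the levels are finite-dimensional, $T$ is compact. Hence $T^{-1}-\zeta$ is self-adjoint and bounded below, and has compact resolvent. It remains to identify this operator with $H$.

For $B=1$, its domain is ${\cal K}^\rho$ and it acts as $K$. Its graph norm is equivalent to $\|\cdot\|_\rho$, in which ${\cal D}$ is dense. This proves (a).

In the dust model, let $\psi$ belong to the natural domain of (3.1), and put $u=B^{-1/2}\psi$. Then $(K+\zeta B)u=B^{1/2}(H+\zeta)\psi$, and so $\psi=T(H+\zeta)\psi$. Thus $H$ is a restriction of $T^{-1}-\zeta$.

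Conversely, take $\varphi\in{\cal D}$. The vector $u=GB^{1/2}\varphi$ lies in every ${\cal K}^p$ and satisfies $Ku=B^{1/2}(\varphi-\zeta T\varphi)$. Hence $T\varphi=B^{1/2}u$ belongs to the natural domain. As $T{\cal D}$ is a core of $T^{-1}$, this proves (b). We write $H$ for the closure from now on.

Tensor products of the one-node eigenstates, including states of zero volume in the dust model, give the final assertion of the theorem.

### 3.3 Decay of the eigenstates

If $H\psi=\lambda\psi$, then (3.4) and (3.5) show that $u=B^{-1/2}\psi$ lies in every ${\cal K}^p$. It satisfies $(K-\lambda B)u=0$.

Let $u_{\ge n}$ be the part of $u$ with at least $n$ loops. For large $n$, the operator $K-\lambda B$ is bounded below by $cn^\rho$ on these levels, with $c$ independent of $\lambda$. Taking the scalar product of the equation with $u_{\ge n}$ gives

$$
c\,n^\rho\|u_{\ge n}\|^2\le\frac\epsilon2\,\|E_{n-1}\|\,\|u_{n-1}\|\,\|u_n\|.
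$$

Therefore

$$
\|u_{\ge n}\|\le\frac{C\epsilon}{\sqrt n}\,\|u_{n-1}\|. \tag{3.6}
$$

Iteration of (3.6), together with $B\le C\nu^b$, proves (c).

The estimate also tells us when ${\cal D}$ itself is a core in the dust model. Suppose that the norm of $V^{-1}$ on level $n$ grows at most exponentially. For $\varphi\in{\cal D}$, the vector $u=GB^{1/2}\varphi$ again obeys (3.6) at high levels. If $\psi^M$ is the part of $T\varphi$ with at most $M$ loops, then for large $M$

$$
\|(H+\zeta)\psi^M-\varphi\|\le C^M\big(\|u_M\|+\|u_{M+1}\|\big)\longrightarrow0.
$$

Thus $(H+\zeta){\cal D}$ is dense, and ${\cal D}$ is a core.

This applies to any node with four tangent rays. The volume depends only on the total angular momenta along the rays, so it reduces to the volume of gauge invariant four-valent nodes. The non-zero eigenvalues of the latter have a positive lower bound independent of the spins, as shown by Brunnemann and Rideout [14].

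## 4. Time evolution

We now turn to the exact evolution under (1.4). Expectation values at time $t$ are denoted by $\langle\,\cdot\,\rangle_t$.

> **Theorem 2.** Suppose that the parameters are definite.
>
> (a) In either model and for any normalizable state, the probability that the total volume exceeds $V_0$ tends to zero as $V_0\to\infty$, uniformly in time.
>
> (b) For an initial state in ${\cal D}$, all moments of the loop numbers and of the volume are bounded, almost periodic functions of time.
>
> (c) In the scalar field model with constant $\kappa_R$ and $\kappa_E$, at every node and at all times,
> $$\langle\ell^2\rangle_t\le C\langle\ell^2\rangle_0,\qquad\langle V\rangle_t\le C\langle\ell^2\rangle_0^{3/4}. \tag{4.1}$$
> The constant depends only on $s$, $\alpha$, $m$, $\kappa_R$ and $\kappa_E$. It is independent of the spins, of $\beta$ and of the state.

### 4.1 Bounds in both models

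The expansion of a state $\psi_t$ in eigenstates converges uniformly in $t$. Thus $\psi_t$ is almost periodic, and its orbit is relatively compact. The spectral projections of the volume onto $(V_0,\infty)$ tend to zero strongly, and hence uniformly on the orbit. This proves (a).

For (b), it is enough to consider one node and one sector at a time. In the dust model, the component in $\ker V$ is unaffected by the evolution at that node and can be set aside.

Since $H$ preserves ${\cal D}$, we can write $\psi=T^k\varphi$ with $\varphi=(H+\zeta)^k\psi$, for any $k$. The evolution commutes with $T$, so (3.5) gives

$$
\|\nu^{k(\rho-b)}\psi_t\|=\|\nu^{k(\rho-b)}T^k\varphi_t\|\le C_k\|\varphi\|. \tag{4.2}
$$

Moreover, $\nu^{k(\rho-b)}\psi_t$ is the image of the almost periodic function $\varphi_t$ under a bounded operator, and is therefore almost periodic. The statements about the volume follow from (2.11).

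### 4.2 A bound independent of the spins

For constant coefficients we return to (2.1) and (2.2), in which the dependence on the spins is explicit. Estimating $X$ as in (3.2), and absorbing $n^{3/2}$ into $n^2$, we obtain for all $0\le\epsilon\le1$

$$
c\,n^2-Cj_*^2\le\sigma K\le C(n^2+j_*^2). \tag{4.3}
$$

The operator $K_v$ commutes with $H_S$, so its expectation value is conserved. It follows that

$$
\langle n^2\rangle_t\le C\big(\langle n^2\rangle_0+j_*^2\big).
$$

Since $\max(j_*,2sn)\le\ell\le j_*+2sn$, this is the first inequality in (4.1). The second follows from (2.11) and Jensen's inequality.

The operators $\ell$ and $V$ preserve every sector. Hence (4.1) also holds for superpositions of sectors with bounded $m$, such as coherent states on a fixed seed graph.

The left-hand side of (4.1) has a direct geometric meaning, since $\ell$ is comparable to the area of a small surface enclosing the node. Suppose the initial geometry is non-degenerate, in the sense that $\langle V\rangle_0\ge\eta\langle\ell^2\rangle_0^{3/4}$ for some $\eta>0$. Then its volume can never increase by more than the factor $C/\eta$, however large the initial spins are.

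The bounds (4.1) and (4.2) do not use the finite dimension of the levels. They remain valid without property 3 of section 1.2, if a sector is defined as a set of graphs connected by creating and removing loops.

## 5. Approximation methods

### 5.1 Perturbation theory

In [1, 4], the Euclidean part is treated as a formal perturbation for large $\beta$. We can now show that this expansion converges.

Taking $\epsilon=\pm2$ in (3.3) shows that $Z=A^{-1/2}XA^{-1/2}$ has norm at most $1/2$. The operator $F=A^{-1/2}B^{1/2}$ is bounded, and

$$
(H+\zeta)^{-1}=\sum_{k=0}^\infty(-\epsilon)^kF^\dagger Z^kF. \tag{5.1}
$$

The series converges in norm for $|\epsilon|<2$, and therefore for every real $\beta$. The error after order $k$ is at most $2\|F\|^2(\epsilon/2)^{k+1}$ when $0\le\epsilon\le1$.

Equation (5.1) defines an analytic family of compact operators, self-adjoint for real $\epsilon$. By Rellich's theorem [15, Chapters II and VII], an isolated eigenvalue of finite multiplicity of such a family splits into analytic branches, with analytic eigenvectors.

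Thus the Rayleigh–Schrödinger series of each level, in its degenerate form where necessary, has a positive radius of convergence. This radius may depend on the level.

### 5.2 Truncation in the number of loops

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $H$. Let $\lambda_k^{(M)}$ be those of the finite matrix obtained by keeping the states with at most $M$ loops. For each $k$ and all sufficiently large $M$,

$$
0\le\lambda_k^{(M)}-\lambda_k\le A_k\frac{(C\epsilon^2)^M}{M!}. \tag{5.2}
$$

The lower bound is the min-max principle. For the upper bound, take a unit vector $\psi$ in the span of the first $k$ eigenstates, and put $u=B^{-1/2}\psi$. Then

$$
\langle\psi|H|\psi\rangle=\langle u|K|u\rangle,\qquad\|\psi\|^2=\langle u|B|u\rangle.
$$

Since $K$ couples only neighbouring levels, discarding the levels above $M$ changes either quantity by at most $C\|u_{\ge M}\|^2_{\rho/2}$. By (3.6), this is bounded by an expression of the form appearing on the right of (5.2). Using the truncated span as a trial space in the min-max principle completes the proof.

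In contrast to the series for individual levels, (5.2) places no restriction on $\beta$.

## 6. The Hamiltonian constraint

The symmetrized constraint of section 15.3 of [1] is $\sum_vN(v)C_v$, where $C_v$ is the one-node dust Hamiltonian. Theorem 1 therefore applies to it, for $\gamma<1/2$.

In each one-node sector, zero does not belong to the continuous spectrum of $C_v$. The normalizable solutions consist of the states of zero volume and a finite-dimensional space of states of non-zero volume. For the operator considered here, this answers the question about the spectrum at zero raised in [8].

More can be said if the compression of $R$ to the states of non-zero volume is injective. By section 2.3 this is always the case for $\alpha\le2$.

A solution of non-zero volume then gives a vector $u=V^{-1/2}\psi$ satisfying $R^{-1}Xu=-u/\epsilon$. The operator $R^{-1}X$ maps ${\cal K}$ boundedly into ${\cal K}^{1/2}$ and is therefore compact. It has only finitely many eigenvalues of modulus at least 1. Hence, apart from finitely many values of $\beta$ in each sector, all normalizable solutions have zero volume.

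## Conclusions

### Summary of results

For definite parameters, the symmetric operators of [1] lead to self-adjoint Hamiltonians with pure point spectrum, on arbitrary graphs and for all real $\beta$. Their eigenvalues can be approximated by finite matrices with factorially small errors. The bounded oscillation of the volume seen in [1, 4] is a property of the exact dynamics.

This has a consequence for cosmology. In a spatially flat Friedmann universe the volume grows exponentially in scalar field time, and quadratically in dust time. By Theorem 2, no state of the quantum models can follow such an expansion indefinitely. In the scalar field model with constant coefficients, even the amount of temporary expansion of a non-degenerate state is bounded independently of its spins. A better choice of coherent states cannot remove this obstruction, which comes from the curvature carried by the special loops.

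### Some open issues

For $s=1/2$, the values $\alpha=6,7,8$ are not covered. The leading term (2.6) can then vanish for arbitrarily large $n$, so our argument does not exclude expansion. These values, and versions of the Hamiltonian in which the loops do not enter the curvature operator, are natural places to look for cosmological solutions.

We have not treated $s>1/2$ with $\alpha>2$, the Thiemann-like construction of section 15.2 of [1], or the dust model with $\gamma\ge1/2$. The last case includes coefficients inversely proportional to the valence, which are covered in the scalar field model.

Finally, at nodes with more than four tangent rays, the dust Hamiltonian has been defined on the natural domain of the operator product. Whether the smaller domain ${\cal D}$ determines the same operator remains open. By section 3.3, an exponential lower bound on the non-zero volume eigenvalues would be enough to show that it does.
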